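\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\bG}{\mathbb G}
\newcommand{\mg}{\mathfrak g}
\newcommand{\rd}{\mathrm d}
\newcommand{\rE}{\mathrm E}
\newcommand{\rH}{\mathrm H}
\newcommand{\Am}{\mathrm{Am}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\acts}{\circlearrowleft}

\title{A short proof of the birational invariance of higher Amitsur groups}
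\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Scavia, Tschinkel and Zhang used equivariant weak factorization to show
that, in characteristic zero, the higher Amitsur groups of a smooth
projective $G$-variety depend only on its stable $G$-birational class.
We deduce this directly from the definition of these groups, by
restricting a rational map to its domain of definition. The argument
applies to smooth proper varieties over any field. We also give a short
proof of their theorem that these groups are zero when the equivariant
universal torsor obstruction is zero.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Fix a field $k$ and a finite group $G$. A \emph{$G$-variety} is a
separated $k$-scheme of finite type on which $G$ acts by
$k$-automorphisms. Two integral $G$-varieties $X$ and $Y$ are
\emph{stably $G$-birationally equivalent} if, for some $a,b\geq 0$, there
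is a $G$-equivariant birational map
$X\times_k\P^a_k\dashrightarrow Y\times_k\P^b_k$, the action on the
projective spaces being trivial. A \emph{$k$-split $G$-torus} is a
$k$-group $S\simeq\bG_m^r$ on which $G$ acts by automorphisms of
$k$-groups. We write $k[X]$ for $\rH^0(X,\mathcal O_X)$.

Consider a $G$-variety $X$ with $k[X]^\times=k^\times$; this holds
whenever $X$ is proper and geometrically integral. For a $k$-split
$G$-torus $S$ we then have $\rH^0(X,S)=S(k)$. The spectral sequence of
equivariant \'etale cohomology
\begin{equation}\label{eq:ss}
\rE_2^{p,q}=\rH^p(G,\rH^q(X,S))\Longrightarrow\rH^{p+q}_G(X,S)
\end{equation}
determines, for each $n\geq 2$, the \emph{$n$th Amitsur group}
\begin{equation}\label{eq:def}
\Am^n(X\acts G,S)\coloneqq\mathrm{Im}\Big(\rH^{n-2}(G,\rH^1(X,S))
\xrightarrow{\ \rd_2^{n-2,1}\ }\rH^n(G,S(k))\Big).
\end{equation}
It is a subgroup of a group which does not depend on $X$. For smooth
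projective varieties in characteristic zero, its birational invariance
was established in the following steps, the first three for $S=\bG_m$ and
$k$ algebraically closed:
\begin{itemize}
\item $n=2$: Blanc, Cheltsov, Duncan and Prokhorov
      \cite[Theorem 6.1]{BCDP};
\item $n=3$: Kresch and Tschinkel \cite[Section 3]{KT22};
\item $n=4$, for rational varieties: Kresch and Tschinkel
      \cite[Theorem 5.7]{KT26a};
\item all $n$ and all $S$: Scavia, Tschinkel and Zhang
      \cite[Theorem 1.1]{STZ}.
\end{itemize}
The purpose of this note is to give a simpler proof of the last result.
The proof needs neither projectivity nor a hypothesis on the
characteristic.

\begin{thm}\label{thm:invariance}
Let $S$ be a $k$-split $G$-torus over an arbitrary field $k$. If two
smooth proper geometrically irreducible $G$-varieties $X$ and $Y$ are
stably $G$-birationally equivalent, then
\[
\Am^n(X\acts G,S)=\Am^n(Y\acts G,S)\qquad\text{for every $n\geq 2$.}
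\]
\end{thm}

The second main result of \cite{STZ} concerns universal torsors. When
$\Pic(X)$ is a free abelian group of finite rank, it is the character
lattice of a $k$-split $G$-torus $T_{\mathrm{NS}}$, and the map
$t\mapsto(\chi\mapsto\chi_*t)$ identifies $\rH^1(X,T_{\mathrm{NS}})$ with
$\End(\Pic(X))$. The identity corresponds to a $G$-invariant class
$\tau$, and the \emph{equivariant universal torsor obstruction} is
\[
\beta(X\acts G)\coloneqq\rd_2^{0,1}(\tau)\in\rH^2(G,T_{\mathrm{NS}}(k)).
\]

\begin{thm}[{\cite[Theorem 1.2]{STZ}}]\label{thm:beta}
Let $X$ be a smooth proper geometrically connected $G$-variety whose
Picard group is free of finite rank, and suppose that
$\beta(X\acts G)=0$. Then $\Am^n(X\acts G,S)$ is zero for every
$k$-split $G$-torus $S$ and every $n\geq 2$.
\end{thm}

To our knowledge, the only earlier proof of invariance in all degrees is
that of \cite{STZ}. It begins by identifying the differentials in
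\eqref{eq:def} with the double connecting maps of a $2$-extension built
from rational functions and divisors. It then determines how the class of
this extension changes under smooth blowups and under products with
projective spaces. It concludes by the equivariant weak factorization
theorem \cite[Theorem 0.3.1]{AKMW}.

We use none of these steps, and no resolution of singularities or of
indeterminacies. The point is to apply \eqref{eq:def} to a variety which
is not proper. If $U\subseteq Y$ is the domain of definition of an
equivariant rational map $Y\dashrightarrow X$, then
\[
\Am^n(X\acts G,S)\subseteq\Am^n(U\acts G,S)=\Am^n(Y\acts G,S).
\]
The inclusion is the functoriality of \eqref{eq:ss}. The equality holds
because \eqref{eq:def} involves only units and line bundles, and these
are unaffected by removing a closed subset of codimension at least two.

Both ingredients are familiar. For morphisms of smooth projective
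varieties, functoriality is used in this way by Tschinkel and Zhang
\cite[Proposition 1]{TZ} and in \cite[Theorem 5.1(4)]{STZ}. The latter
also gives the inclusion for rational maps in characteristic zero, but as
a consequence of birational invariance; we reverse the order of
deduction. Passing to the domain of definition is the classical way to
prove that the geometric genus is a birational invariant
\cite[II, Theorem 8.19]{Har}. For arguments of this kind with divisors
and Picard groups over non-closed fields, see \cite[Appendix 2.A]{CTS}
and \cite{Wit}. Our contribution is the observation that these two
ingredients suffice.

The proof of Theorem~\ref{thm:invariance} is contained in
Sections~\ref{sect:amitsur} and~\ref{sect:invariance}. In
Section~\ref{sect:beta} we derive Theorem~\ref{thm:beta} from the same
functoriality. Sections~\ref{sect:properties} and~\ref{sect:arithmetic}
treat linear actions, unirationality and the Galois-theoretic variant, in
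every characteristic.

\section{The Amitsur groups}\label{sect:amitsur}

We recall the standard functoriality of \eqref{eq:ss}, to make clear that
it holds for all equivariant morphisms of $G$-varieties. Every
bounded-below complex $A$ of $G$-modules has a hypercohomology spectral
sequence with $\rE_2^{p,q}=\rH^p(G,\rH^q(A))$, which is natural in $A$
\cite[Section 5.7]{Wei}. Thus a morphism of complexes $A\to B$ gives
commutative squares
\begin{equation}\label{eq:square}
\begin{tikzcd}[column sep=large]
\rH^{n-2}(G,\rH^1(A))\arrow[r,"\rd_2"]\arrow[d]
  & \rH^n(G,\rH^0(A))\arrow[d]\\
\rH^{n-2}(G,\rH^1(B))\arrow[r,"\rd_2"]
  & \rH^n(G,\rH^0(B)).
\end{tikzcd}
\end{equation}

Let $S$ be a $k$-split $G$-torus and $S_X$ the $G$-equivariant \'etale
sheaf that it defines on a $G$-variety $X$. Choose an injective
resolution $S_X\to I_X^\bullet$ in the category of $G$-equivariant
abelian \'etale sheaves, and put $C(X)\coloneqq\Gamma(X,I_X^\bullet)$.
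This is a complex of $G$-modules with cohomology groups $\rH^q(X,S)$. By
its construction \cite[Section 5.8]{Wei}, the Grothendieck spectral
sequence \eqref{eq:ss} is the hypercohomology spectral sequence of
$C(X)$.

If $f\colon Y\to X$ is an equivariant morphism, then $f^{-1}$ is exact,
so the natural map $f^{-1}S_X\to S_Y$ extends to a morphism
$f^{-1}I_X^\bullet\to I_Y^\bullet$. On global sections we get a morphism
$C(X)\to C(Y)$ of complexes of $G$-modules, which induces $f^*$ on
cohomology.

\begin{lemma}\label{lem:morphism}
Let $f\colon Y\to X$ be an equivariant morphism of $G$-varieties with
$k[X]^\times=k[Y]^\times=k^\times$. For every $k$-split $G$-torus $S$ and
every $n\geq 2$,
\[
\Am^n(X\acts G,S)\subseteq\Am^n(Y\acts G,S).
\]
The two groups are equal if $f^*\colon\Pic(X)\to\Pic(Y)$ is bijective.
\end{lemma}

\begin{proof}
Consider \eqref{eq:square} for $C(X)\to C(Y)$. The right vertical arrow
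is the identity of $\rH^n(G,S(k))$, which gives the inclusion. If we
forget the action, then $S\simeq\bG_m^r$, so that
$\rH^1(-,S)\simeq\Pic(-)^r$ functorially, by Hilbert's theorem 90
\cite[III, Proposition 4.9]{Mil}. Hence, if $f^*$ is bijective on Picard
groups, the $G$-module homomorphism $\rH^1(X,S)\to\rH^1(Y,S)$ is
bijective. The left vertical arrow is then bijective too, and the two
rows have the same image.
\end{proof}

\section{Proof of Theorem \ref{thm:invariance}}\label{sect:invariance}

We first extend the inclusion of Lemma~\ref{lem:morphism} to rational
maps.

\begin{prop}\label{prop:rational}
Let $X$ be a proper $G$-variety and $Y$ a smooth integral $G$-variety,
with $k[X]^\times=k[Y]^\times=k^\times$. If there is an equivariant
rational map $\varphi\colon Y\dashrightarrow X$, then, for every
$k$-split $G$-torus $S$ and every $n\geq 2$,
\[
\Am^n(X\acts G,S)\subseteq\Am^n(Y\acts G,S).
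\]
\end{prop}

\begin{proof}
Since $Y$ is reduced and $X$ is separated, $\varphi$ is represented by a
unique morphism $f\colon U\to X$ on a largest open subset $U\subseteq Y$.
For $g\in G$, the morphism $gfg^{-1}\colon gU\to X$ also represents
$\varphi$. Therefore $U$ is $G$-stable and $f$ is equivariant.

If $y\in Y$ has codimension one, then $\mathcal O_{Y,y}$ is a discrete
valuation ring. By the valuative criterion of properness, $\varphi$
extends to $\Spec(\mathcal O_{Y,y})$, and hence to a neighborhood of $y$.
So $Y\setminus U$ has codimension at least two. As $Y$ is smooth,
restriction gives
\[
k[Y]=k[U],\qquad \Pic(Y)=\Cl(Y)=\Cl(U)=\Pic(U),
\]
where $\Cl$ is the group of Weil divisor classes; see
\cite[II, 6.3A, 6.5(b) and 6.16]{Har}. In particular
$k[U]^\times=k^\times$. Lemma~\ref{lem:morphism}, applied to $f$ and to
the inclusion $U\hookrightarrow Y$, now gives
\[
\Am^n(X\acts G,S)\subseteq\Am^n(U\acts G,S)=\Am^n(Y\acts G,S).\qedhere
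\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:invariance}]
Choose an equivariant birational map from $X'\coloneqq X\times_k\P^a_k$
to $Y'\coloneqq Y\times_k\P^b_k$. The varieties $X$, $Y$, $X'$, $Y'$ are
smooth, proper and geometrically integral, so their groups of units equal
$k^\times$. Proposition~\ref{prop:rational}, applied to the birational
map and to its inverse, shows that $X'$ and $Y'$ have the same Amitsur
groups.

The projection $X'\to X$ is equivariant, and so is the section $X\to X'$
given by any $k$-point of $\P^a_k$. By Lemma~\ref{lem:morphism}, applied
to these two morphisms, $X$ and $X'$ have the same Amitsur groups. For
the same reason, so do $Y$ and $Y'$.
\end{proof}

\begin{rmk}
The image of the section $X\to X'$ may lie in the indeterminacy locus of
$X'\dashrightarrow Y'$. This is harmless: we never compose these maps,
but only the resulting inclusions between subgroups of $\rH^n(G,S(k))$.
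\end{rmk}

\section{Proof of Theorem \ref{thm:beta}}\label{sect:beta}

We show that if $\beta(X\acts G)=0$, then the classes in $\rH^1(X,S)$ can
be represented by cocycles of $C(X)$ in a $G$-equivariant way. The
underlying principle, that every $S$-torsor is obtained from a universal
torsor by pushforward, comes from the descent theory of
Colliot-Th\'el\`ene and Sansuc \cite{CTS}.

\begin{proof}[Proof of Theorem \ref{thm:beta}]
Write $T\coloneqq T_{\mathrm{NS}}$, and let $M\coloneqq\Hom(T,S)$ be the
$G$-lattice of homomorphisms of $k$-tori. The map
\[
\delta\colon M\longrightarrow\rH^1(X,S),\qquad m\longmapsto m_*\tau,
\]
is bijective. Indeed, to check this we may forget the action and take
$S=\bG_m$, and then it holds by the definition of $\tau$.

Since $\rd_2^{0,1}(\tau)=0$, the exact sequence of low-degree terms of
\eqref{eq:ss} lifts $\tau$ to $\rH^1_G(X,T)$. This is the group
$\Ext^1(\Z_X,T_X)$ in the category of equivariant \'etale sheaves,
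because $\Gamma(X,-)^G=\Hom(\Z_X,-)$ in that category. We thus have an
equivariant extension
\[
0\longrightarrow T_X\longrightarrow\mathcal E\longrightarrow\Z_X
\longrightarrow 0
\]
whose connecting map sends $1$ to $\tau$. Tensor it with $M$ and push out
along the evaluation map $M\otimes T_X\to S_X$. The result is an
equivariant extension
\[
0\longrightarrow S_X\longrightarrow\mathcal F\longrightarrow M_X
\longrightarrow 0
\]
of the constant sheaf $M_X$. Its connecting map is $\delta$: for
$m\in M$, the map $e\mapsto m\otimes e$ induces a (non-equivariant)
morphism from the first extension to the second, which is $m$ on $T_X$
and sends $1\in\Z$ to $m$.

As $I_X^0$ is injective, the inclusion $S_X\to I^0_X$ extends
equivariantly to $\mathcal F$. Dividing by $S_X$, we get a map
$M_X\to I_X^0/S_X=\mathrm{Ker}(I_X^1\to I_X^2)$. On global sections, it
is a $G$-homomorphism from $M$ to the $1$-cocycles of $C(X)$, that is, a
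morphism of complexes $M[-1]\to C(X)$, where $M[-1]$ is $M$ placed in
degree one. By naturality of connecting maps, it induces the bijection
$\pm\delta$ on $\rH^1$.

Consider \eqref{eq:square} for this morphism. The left vertical arrow is
bijective, and the upper right corner is zero because $\rH^0(M[-1])=0$.
Hence the bottom arrow is zero, and its image is $\Am^n(X\acts G,S)$.
\end{proof}

\section{Further properties of higher Amitsur groups}
\label{sect:properties}

In Proposition~\ref{prop:rational}, the source need not be proper and the
map need not be dominant. This gives the following statements over any
field. The first extends \cite[Theorem 5.1(5),(6)]{STZ} to positive
characteristic. The second shows that Theorem~\ref{thm:invariance}
remains true if stable equivalence is defined using projectivized
representations, as in \cite[Section 2]{KT26b}.

\begin{cor}
Let $X$ be a smooth proper geometrically irreducible $G$-variety,
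$V\neq 0$ a finite-dimensional representation of $G$ over $k$, $S$ a
$k$-split $G$-torus, and $n\geq 2$.
\begin{enumerate}
\item If there is an equivariant rational map $\P(V)\dashrightarrow X$,
then $\Am^n(X\acts G,S)=0$. In particular, the Amitsur groups of $X$
vanish if $X$ is $G$-unirational.
\item We have $\Am^n((X\times_k\P(V))\acts G,S)=\Am^n(X\acts G,S)$.
\end{enumerate}
\end{cor}

\begin{proof}
Regard $V$ as an affine space. Then $\Pic(V)=0$ and
$k[X\times_kV]^\times=k[V]^\times=k^\times$. For (1), the Amitsur groups
of $V$ are zero, and we apply Proposition~\ref{prop:rational} to the
composite $V\dashrightarrow\P(V)\dashrightarrow X$. For (2), consider the
equivariant maps
\[
X\xrightarrow{\ (\mathrm{id},0)\ }X\times_kV\dashrightarrow
X\times_k\P(V)\longrightarrow X.
\]
By Lemma~\ref{lem:morphism} and Proposition~\ref{prop:rational}, they
give a chain of inclusions which begins and ends with
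$\Am^n(X\acts G,S)$.
\end{proof}

\section{The arithmetic setting}\label{sect:arithmetic}

Let $\bar k$ be a separable closure of $k$, with Galois group $\mg_k$,
and let a bar denote base change to $\bar k$. Let $T$ be any $k$-torus,
and $X$ a geometrically integral $k$-variety with
$\bar k[\bar X]^\times=\bar k^\times$. Following
\cite[Section 9]{STZ}, let $\Am^n(X,T)\subseteq\rH^n(\mg_k,T(\bar k))$ be
the image of $\rd_2^{n-2,1}$ in the Hochschild--Serre spectral sequence
\begin{equation}\label{eq:hs}
\rE_2^{p,q}=\rH^p(\mg_k,\rH^q(\bar X,\bar T))\Longrightarrow
\rH^{p+q}(X,T).
\end{equation}
For projective varieties in characteristic zero, the next statement is
\cite[Theorem 9.2]{STZ}. For $n=2$ and $T=\bG_m$ it was known over any
field; see \cite[Proposition 2.10]{Lie}.

\begin{thm}
Let $T$ be a torus over an arbitrary field $k$. If two smooth proper
geometrically irreducible $k$-varieties $X$ and $Y$ are stably
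birationally equivalent, then $\Am^n(X,T)=\Am^n(Y,T)$ for every
$n\geq 2$.
\end{thm}

\begin{proof}
The sequence \eqref{eq:hs} is functorial for $k$-morphisms, and $\bar T$
is split. So Lemma~\ref{lem:morphism} holds for the groups $\Am^n(-,T)$,
with the same proof, when units and Picard groups are taken over
$\bar k$. Using projections and sections, we may therefore replace $X$
and $Y$ by their products with projective spaces, and assume that they
are birational. Let $U\subseteq Y$ be the domain of definition of a
birational map $Y\dashrightarrow X$. Then $\bar Y\setminus\bar U$ has
codimension at least two in the smooth variety $\bar Y$, so $\bar U$ and
$\bar Y$ have the same units and the same Picard group. It follows that
$\Am^n(X,T)\subseteq\Am^n(U,T)=\Am^n(Y,T)$. The opposite inclusion holds
by symmetry.
\end{proof}

\end{document}
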